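# Small Approximate Pareto Sets for Three and More Objectives

Claude

*Autonomous unpublished manuscript*

## Abstract

Diakonikolas and Yannakakis showed that for bi-objective shortest paths, spanning trees and related problems, the smallest $\epsilon$-Pareto set can be approximated within a factor of 2, and no better. We extend their theorem to three objectives. For every fixed $\eta>0$, we compute in polynomial time an $\epsilon$-Pareto set at most $9+\eta$ times as large as the smallest one, with no loss in $\epsilon$. The constant 9 is optimal for the class of problems considered, and with four objectives no constant is possible unless P = NP.

We also settle their conjecture that, for any fixed number of objectives, a constant loss in both accuracy and size suffices. It is true for four objectives and, unless P = NP, false for five or more.

## 1 Introduction

A route is seldom judged by a single number. It has a price, a duration and a risk, and improving one usually worsens another. The undominated solutions of such a problem form its *Pareto set*, which is typically too large to compute or inspect. One asks instead for an *$\epsilon$-Pareto set*: a list of solutions that matches every solution within a factor $1+\epsilon$ in all objectives. Since someone has to read the list, its length should be close to the minimum possible, $\mathrm{OPT}_\epsilon$.

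Papadimitriou and Yannakakis [PY] showed that $\epsilon$-Pareto sets can be computed efficiently exactly when a certain GAP problem can be solved efficiently. For two objectives, a GAP routine yields a set of size $3\,\mathrm{OPT}_\epsilon$ [VY, BJV]. The main theorem of Diakonikolas and Yannakakis [DY] lowers this to $2\,\mathrm{OPT}_\epsilon$ for problems with a stronger *Dual Restricted* routine, such as shortest paths and spanning trees. They prove that the factor 2 cannot be lowered, so the room for improvement lies in the number of objectives.

For three objectives, a GAP routine gives no constant factor unless $\epsilon$ is relaxed [VY]. The known algorithms therefore return an $\epsilon'$-Pareto set with $\epsilon'>\epsilon$. Its size is $O(\mathrm{OPT}_\epsilon)$ for three objectives [VY, KP, DY] and $O(d\log \mathrm{OPT}_\epsilon)\mathrm{OPT}_\epsilon$ for $d$ objectives [DY]. Herzel et al. [HB+] used Dual Restricted routines to compute sets that are exact in one objective, and showed that such routines give no constant factor for the size of those sets when $d\ge3$. They record as open whether the routines help in finding small ordinary $\epsilon$-Pareto sets when $d\geq3$.

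We show that they do. With a Dual Restricted routine for each of three objectives, we compute a true $\epsilon$-Pareto set of size at most $(9+\eta)\mathrm{OPT}_\epsilon$. This applies to shortest paths and spanning trees. The constant 9 is tight for the class, and for shortest paths themselves we prove a lower bound of 8.

With four objectives, even shortest paths force us to relax $\epsilon$. Conjecture 4.11 of [DY] asserts that for every fixed $d$ there are constants $\alpha,\beta$ such that accuracy $(1+\epsilon)^\alpha$ can be achieved efficiently with $\beta\,\mathrm{OPT}_\epsilon$ solutions. This was known for $d\le3$. We prove it for $d=4$, with any $\alpha>1$. For $d\ge5$ we show that the task is NP-hard for all $\alpha,\beta$, even if the solutions are listed explicitly. The same construction shows that the algorithm of [VY] for the dual problem, that of choosing the best $k$ solutions, is asymptotically optimal for every fixed $d\ge5$.

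A special case of our reduction shows that covering points in the plane by given axis-parallel rectangles is NP-hard to approximate within any constant. The closest result we know is due to Elbassioni, Gajjala and Ray [EGR], who use the Unique Games theorem to obtain such hardness for hitting boxes in $\mathbb R^3$. We need only the PCP theorem and parallel repetition.

Section 2 gives the background, Section 3 treats three objectives, and Section 4 treats four and more.

## 2 Definitions and Background

The number $d$ of objectives is fixed, and all are minimized. Their values are positive rationals with at most $m$ bits in numerator and denominator. We identify a solution with its vector of values. A set $Q$ of solutions is an $\epsilon$-Pareto set if every solution $s$ has some $q\in Q$ with $q\le(1+\epsilon)s$. Vector inequalities, including strict ones, hold in every coordinate.

A *Dual Restricted routine for objective $i$* receives a tolerance $\delta>0$ and bounds $b_j$ for $j\ne i$. It returns a solution $r$ such that

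- $r_j\le(1+\delta)b_j$ for all $j\neq i$, and
- $r_i\le s_i$ for every solution $s$ that meets the bounds.

It may answer NO if no solution meets the bounds. The routine is *polynomial* if it runs in polynomial time for each fixed $\delta$, and *fully polynomial* if its time is also polynomial in $1/\delta$. For $d=2$, having such a routine is equivalent to the hypothesis of the main theorem of [DY], by their Lemma 3.5. An algorithm is *generic* if it sees the solutions only through the given routines.

About GAP routines we need only that they yield a $\delta$-Pareto set in polynomial time for every fixed $\delta>0$ [PY]. Calling a Dual Restricted routine on a geometric grid of bounds gives more.

**Fact 2.1** [HB+]. *Let $0<\delta\le1$. With $O((m/\delta)^{d-1})$ calls of tolerance $\Omega(\delta)$ to the routine for objective $i$, one can compute a set containing, for every solution $s$, a solution $r$ with $r_i\le s_i$ and $r\le(1+\delta)s$.*

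*Notation.* We write $[n]=\{1,\dots,n\}$, and $\mathbf e_i$ for the $i$th unit vector. A scalar added to a vector is added to every coordinate. Unless stated otherwise, we replace all values by their logarithms to base $1+\epsilon$. This is only notation: the algorithms multiply and compare rationals. We say that $u$ *covers $v$ within $r$* if $u\le v+r$. Thus an $\epsilon$-Pareto set is a cover of radius 1.

**Fact 2.2.** *Given finite $X,Y\subset\mathbb R^3$ and $r$, consider the problem of finding a smallest subset of $Y$ that covers $X$ within $r$.*

*a. It has a polynomial time approximation scheme.*

*b. A fractional cover of weight $y$ can be rounded in polynomial time to a cover of size $O(y)$.*

Both parts are known for hitting halfspaces in $\mathbb R^3$. Part a is due to Mustafa and Ray [MR], and part b follows from nets of linear size [PR, ERS]. The reduction to halfspaces is standard (see [PT]). Replace each coordinate of each point of $Y$ by $4^j$, where $j$ is its rank in that coordinate. The points of ranks at most $(j_1,j_2,j_3)$ are then those in the halfspace $\sum_i x_i4^{-j_i}\le3$.

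## 3 Three Objectives

We consider problems with a polynomial Dual Restricted routine for each of three objectives. Section 3.1 rules out ratios below 9, Section 3.2 gives the matching algorithm, and Section 3.3 lists applications.

### 3.1 Lower bound

As in [VY, DY], we use solutions that the routines cannot detect. We hide both the points of a small cover and points that would have to be covered.

**Theorem 3.1.** *Fix a rational $\epsilon>0$ and any $\eta>0$.*

*a. No polynomial time generic algorithm approximates $\mathrm{OPT}_\epsilon$ within $9-\eta$, even with fully polynomial routines for all three objectives.*

*b. There is a problem with such routines for which a polynomial time $(9-\eta)$-approximation implies P = NP.*

*c. For shortest paths with three objectives, a polynomial time $(8-\eta)$-approximation implies P = NP.*

*Proof.* In this proof logarithms have base $(1+\epsilon)^2$, so "covers" means "covers within $1/2$". Let $\Lambda$ be the lattice generated by
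$$v_1=(2,4,-6),\qquad v_2=(-6,2,4),\qquad v_3=(4,-6,2)=-v_1-v_2.$$
It is invariant under cyclic shifts of the coordinates. The *residues* of a vector $g$ are the nonnegative vectors $g-a$ with $a\in\Lambda$. We need three cases.

| vector | residues |
|---|---|
| $(1,0,6)$ | $(1,0,6)$ and $(3,4,0)$ |
| $(0,1,6)$ | $(0,1,6)$ and $(2,5,0)$ |
| $(0,4,3)$ | $(0,4,3)$ |

To verify the table, let $a\in\Lambda$ lie below one of these vectors. Its coordinates sum to 0 and its positive coordinates sum to at most 7, so $\|a\|^2\le98$. The lattice is hexagonal, with $\|v_j\|^2=56$ and next squared length 168. Hence $a\in\{0,\pm v_1,\pm v_2,\pm v_3\}$, and inspecting these seven vectors gives the table.

Call the six cyclic shifts of the first two vectors *edge offsets*, and the three cyclic shifts of the last one *face offsets*. By the table, the nine offsets are distinct modulo $\Lambda$. For a large constant $n$, put
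$$A=\{iv_1+jv_2:1\le i,j\le n\},\qquad A^+=\{iv_1+jv_2:0\le i,j\le n+1\}.$$
Adding the offsets to $A$ gives $6n^2$ *edge sites* and $3n^2$ *face sites*. They have the following properties.

1. The sites are distinct integer points with coordinate sum 7, so none lies below another.
2. Every lattice point below a site belongs to $A^+$.
3. Every residue of a site has exactly one zero coordinate. The two residues of an edge site have their zeros in different coordinates.

Put $p_a=a+1/2$ for $a\in A^+$. This point covers exactly the vectors above $a$.

a. Let $\xi<1/2$ be the logarithm of $1+2^{-N}$, for large $N$. The *visible* solutions are:

- the face sites;
- the points $g-\xi\mathbf e_i$, for edge sites $g$ and $i\in[3]$;
- the points $p_a+\xi-\xi\mathbf e_i$, for $a\in A^+$ and $i\in[3]$.

Instance $I_1$ has in addition the hidden points $p_a$. Instance $I_2$ has instead the hidden points $g-\xi$, for all edge sites $g$.

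In $I_1$ the points $p_a$ cover everything. In particular, $g-\xi\mathbf e_i$ is covered because one residue of $g$ is positive in coordinate $i$. So $\mathrm{OPT}_\epsilon(I_1)\le(n+2)^2$.

In $I_2$, mark the face sites and the hidden points, so that each site has one marked point. By property 1, a solution within $\xi$ of a site covers no marked point of another site. By property 3, the solution $p_a+\xi-\xi\mathbf e_i$ covers no hidden point. It covers a face site $g$ only if $g-a$ is the face offset that vanishes in coordinate $i$. Thus no solution covers two marked points, and $\mathrm{OPT}_\epsilon(I_2)\ge9n^2$.

For each hidden point $s$ and each $i$, some visible $r$ has $r_i\le s_i$ and $r\le s+\xi$. Hence a call for objective $i$ with $\delta\ge2^{-N}$ can be answered from the visible points alone. We return the one that is best in objective $i$ among those meeting the relaxed bounds, or NO if there is none. The values have $O(N)$ bits, so a polynomial time algorithm makes only such calls. It cannot tell the two instances apart, and must output at least $9n^2$ points on $I_1$.

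b. Let an instance also contain two formulas $\varphi_1,\varphi_2$ with at most $N$ variables. Its solutions are the visible points and, for $j=1,2$, the hidden points of $I_j$ paired with a satisfying assignment of $\varphi_j$. Calls with $\delta\ge2^{-N}$ are answered as above, and other calls by exhaustive search. These routines are fully polynomial.

If exactly one formula is satisfiable, the size of a $(9-\eta)$-approximate solution reveals which one. This implies P = NP by the argument of Selman [Sel]. Given a formula, compare its two restrictions on one variable, keep the indicated restriction, and repeat. A satisfiable formula remains satisfiable throughout.

c. We use the Partition gadget of [DY], described here in actual values rather than logarithms. It has a center $b$, two coordinates $i,j$ and a small parameter $\sigma>0$. For a Partition instance $c_1,\dots,c_\nu$, it consists of $\nu$ pairs of parallel edges in series. The edges of the $l$th pair have weight $b/\nu$, except that coordinates $i$ and $j$ are $b_i(1/\nu\pm\sigma c_l)$ and $b_j(1/\nu\mp\sigma c_l)$.

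A path through the gadget therefore has value $b$, with coordinates $i,j$ multiplied by $1+\sigma x$ and $1-\sigma x$, where $x=\sum\pm c_l$ is an integer. The center is attained if and only if a partition exists.

Given two Partition instances, connect the following in parallel:

- one edge for each face site;
- for each $a\in A^+$, a gadget for the first instance, with center $p_a$, coordinates $1,2$ and parameter $\sigma_1$;
- for each edge site $g$, a gadget for the second instance, with center $g-\xi$, the two coordinates in which residues of $g$ vanish, and parameter $\sigma_2$.

Here $\xi$ is the logarithm of $1+\sigma_2$. Choose $\sigma_2$ so small that every path in the gadget of $g$ is within $1/4$ of $g$ in each coordinate. Then choose $\sigma_1$ so small that every path in the gadget of $a$ differs from $p_a$ by less than $\xi$ in each coordinate.

Suppose only the first instance has a partition. Then each $p_a$ is a solution. A path in the gadget of $g$ has $x\ne0$, so it is at least $g_i$ in one of the two gadget coordinates $i$. It is covered by the $p_a$ for which the residue $g-a$ vanishes in coordinate $i$. All other paths are clearly covered too, so $\mathrm{OPT}_\epsilon\le(n+2)^2$.

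Suppose only the second instance has a partition. Mark the $6n^2$ solutions $g-\xi$ and the $2n^2$ face sites whose offsets vanish in coordinate 1 or 2. A path within $1/4$ of a site covers at most one marked point, by property 1. A path in the gadget of $a$ covers no $g-\xi$, since that would force $a<g$. It can cover only face sites attached to $a$, and it cannot cover both marked ones because $x\ne0$. So $\mathrm{OPT}_\epsilon\ge8n^2$.

Since Partition is NP-complete, we conclude as in part b. ∎

### 3.2 Three Objectives Algorithm

The lower bound suggests a budget. Each optimal point covers an octant. We spend three solutions on its faces, and six on the edges along which faces meet. The algorithm does not have to locate these features. It builds an explicit covering problem in which such a choice is available.

#### 3.2.1 Algorithm Description

Choose a rational $0<\delta\le1$ with $(1+\delta)^3\le1+\epsilon$ and $1/\delta=O(1+1/\epsilon)$. Put $\lambda=\log_{1+\epsilon}(1+\delta)$, so that $\lambda\le1/3$. Write $r\preceq_i w$ if $r_i\le w_i$ and $r\le w+\lambda$.

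**Algorithm $(9+\eta)$-Approximation**

1. Using Fact 2.1 for each objective, compute a set $R$ of solutions such that, for every solution $s$ and every $i$, some $r\in R$ has $r\preceq_i s$.
2. For every triple $(r^1,r^2,r^3)\in R^3$, form the least vector $w$ with $r^i\preceq_i w$ for all $i$, namely
$$w_j=\max\Big\{r^j_j,\ \max_{i\ne j}r^i_j-\lambda\Big\}.$$
Let $W$ be the set of these vectors.
3. Using Fact 2.2a with ratio $1+\eta/9$, find a subset $Q\subseteq R$ that covers $W$ within 1. Return $Q$.

#### 3.2.2 Analysis

The points of $W$ need not be solutions. They serve as lower bounds for the solutions that we cannot see. The following is immediate from the construction.

**Fact 3.2.** *(i) Every solution $s$ has some $w\in W$ with $w\le s$. (ii) For every $w\in W$ and every $i$, some $r\in R$ has $r\preceq_i w$.*

By (ii), step 3 is feasible. By (i), its output is an $\epsilon$-Pareto set. It remains to bound its size.

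Let $A\subset\mathbb R^3$ be finite. Call a point $u$ *exposed* if no $a\in A$ satisfies $a<u$. The exposed points form a closed set, and every point below an exposed point is exposed. Coordinate $i$ is *tight* at $u$ if some $a\in A$ has $a\le u$ and $a_i=u_i$. A *crease point* is an exposed point with at least two tight coordinates. A *chain* is a set totally ordered by $\le$.

It is classical that a union of $k$ translated octants has $O(k)$ edges. We need the following more precise statement.

**Lemma 3.3.** *If $|A|=k$ and no two points of $A$ agree in any coordinate, then the crease points lie on at most $6k$ chains.*

*Proof.* For each exposed $a\in A$ and each ordered pair $(j,l)$ of distinct coordinates, let $\tau=\sup\{t\ge0:a+t\mathbf e_j\text{ is exposed}\}$. Define the chain
$$C(a,j,l)=\{a+t\mathbf e_j:0\le t\le\tau\}\ \cup\ \{a+\tau\mathbf e_j+t\mathbf e_l:t\ge0\},$$
omitting the second part if $\tau=\infty$.

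Let $u$ be a crease point whose coordinates $i$ and $j$ are tight because of $a$ and $a'$ respectively. Both $a$ and $a'$ are exposed. Let $l$ be the third coordinate. If $a=a'$, then $u\in C(a,l,i)$.

Otherwise, by symmetry, assume $a'_l<a_l$. We also have $a'_i\le u_i=a_i$, and hence $a'_i<a_i$. The point $y=a+(u_j-a_j)\mathbf e_j$ lies below $u$, so it is exposed. For every $t>0$ we have $a'<y+t\mathbf e_j$. Therefore $y=a+\tau\mathbf e_j$, and $u=y+(u_l-a_l)\mathbf e_l$ belongs to $C(a,j,l)$. ∎

**Lemma 3.4.** *Some subset of $R$ with at most $9\,\mathrm{OPT}_\epsilon$ points covers $W$ within 1.*

*Proof.* Let $P^*$ be an optimal $\epsilon$-Pareto set, of size $k$. For each $p\in P^*$ choose a point $a(p)<p-1$, so that no two of these points agree in any coordinate. Since $W$ is finite, we can take $a(p)$ so close to $p-1$ that
$$a(p)_j\le w_j-c\quad\Longrightarrow\quad p_j-1\le w_j-c$$
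for all $w\in W$, $j\in[3]$ and $c\in\{0,\lambda\}$. Let $A$ be the set of these points. No solution is exposed, because $P^*$ covers every solution within 1.

*Faces.* For each $p\in P^*$ and each $i$, select some $r\in R$ with $r\preceq_i p$. These at most $3k$ points cover $w\in W$ within 1 whenever the following holds:

$(*)$ For some $a\in A$ and some $i$, we have $a_i\le w_i$, and $a_j\le w_j-\lambda$ for both $j\ne i$.

*The remaining points are near creases.* Suppose $(*)$ fails for $w$. We show that the box $[w-\lambda,w+\lambda]$ contains a crease point.

The point $w-\lambda$ is exposed, since $(*)$ fails. By Fact 3.2(ii), each point $w+\lambda-\lambda\mathbf e_i$ lies above a solution, so it is not exposed. Neither is $w+\lambda$. Let $u$ be the last exposed point on the diagonal from $w-\lambda$ to $w+\lambda$. As a limit of points that are not exposed, $u$ lies above some $a\in A$. Since $u$ is exposed, $a_i=u_i$ for some $i$.

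Define $u'$ by $u'_i=u_i$ and $u'_j=w_j+\lambda$ for $j\ne i$. There are two cases.

- *$u'$ is not exposed.* Let $u''$ be the last exposed point on the segment from $u$ to $u'$. Coordinate $i$ is constant on this segment, so taking a limit gives $a'\in A$ with $a'\le u''$ and $a'_i<u''_i$. Since $u''$ is exposed, $a'$ agrees with it in a coordinate other than $i$. Coordinate $i$ is also tight, because of $a$. So $u''$ is a crease point in the box.

- *$u'$ is exposed.* Since $w+\lambda-\lambda\mathbf e_i$ is not exposed, we get $a_i=u_i<w_i$. Since $(*)$ fails, $a_j>w_j-\lambda$ for some $j\ne i$. Lowering coordinate $j$ of $u$ to $a_j$ gives a crease point in the box.

*Creases.* For each $w$ that violates $(*)$, fix such a crease point $u(w)$, and assign $w$ to a chain of Lemma 3.3 that contains it. For each chain that is used, let $w_0$ be an assigned point with the least $u(w_0)$, and select $r\in R$ with $r\le w_0+\lambda$. Every $w$ assigned to this chain satisfies
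$$r\le u(w_0)+2\lambda\le u(w)+2\lambda\le w+3\lambda\le w+1.$$
So at most $6k$ further points cover the rest of $W$. ∎

The sets $R$ and $W$ have size polynomial in $m$ and $1/\epsilon$. We have proved our main theorem.

**Theorem 3.5.** *Consider a three-objective problem with a polynomial Dual Restricted routine for each objective. For every fixed $\eta>0$, the algorithm computes in polynomial time an $\epsilon$-Pareto set of size at most $(9+\eta)\mathrm{OPT}_\epsilon$. It makes $O((m/\delta)^2)$ calls, where $1/\delta=O(1+1/\epsilon)$. If the routines are fully polynomial, its running time is also polynomial in $1/\epsilon$.*

### 3.3 Applications

For any fixed number of objectives, shortest paths have fully polynomial Dual Restricted routines [HK], and spanning trees have polynomial ones [GRSZ]; see also [HB+]. The objectives play symmetric roles in these problems, so a routine is available for each of them. Theorem 3.5 therefore gives a $(9+\eta)$-approximation for both problems with three objectives. For shortest paths the time is polynomial in $1/\epsilon$, and by Theorem 3.1c the approximation threshold lies between 8 and 9 unless P = NP.

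## 4 $d$ Objectives

### 4.1 Approximation of the optimal $\epsilon$-Pareto set

Theorem 3.5 cannot be extended to more objectives. The proof combines the Partition gadget with the idea of the three-objective lower bound in [VY].

**Proposition 4.1.** *For shortest paths with four objectives and any constant $N\ge2$, it is NP-hard to distinguish $\mathrm{OPT}_\epsilon=1$ from $\mathrm{OPT}_\epsilon\ge N$.*

*Proof.* We use actual values, with $\rho=1+\epsilon$. Take the gadget of Theorem 3.1c with center $(\rho,\rho,1,1)$, coordinates $1,2$ and small $\sigma$. In parallel with it, add $N$ edges of weights $(1,1,\rho^{2j},\rho^{2(N+1-j)})$ for $j\in[N]$. If the center is attained, it alone is an $\epsilon$-Pareto set. Otherwise each added edge is covered only by itself. ∎

We must therefore allow a radius larger than 1. The next two theorems determine for which $d$ this restores a constant factor.

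**Theorem 4.2.** *For four-objective problems with a polynomial GAP routine, and any fixed $0<\theta\le1$, a cover of radius $1+\theta$ and size $O(\mathrm{OPT}_\epsilon/\theta)$ can be computed in polynomial time.*

**Theorem 4.3.** *Fix a rational $\epsilon>0$ and integers $h,\beta\ge1$. Given an explicit set of solutions with five objectives and an integer $k$, it is NP-hard to distinguish the following cases:*

- *there is a cover of radius 1 with at most $k$ points;*
- *there is no cover of radius $h$ with at most $\beta k$ points.*

Explicit instances have trivial GAP routines, and they can be padded with constant objectives. So Conjecture 4.11 of [DY] holds for $d=4$ and, unless P = NP, fails for every $d\ge5$.

#### 4.1.1 Four objectives

We split a fractional cover among the coordinates, as Gaur, Ibaraki and Krishnamurti [GIK] do for rectangle stabbing. The absence of dominated points then removes one dimension.

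**Lemma 4.4.** *Let $P\subset\mathbb R^4$ be a finite set in which no point lies below another. Let $X,Y\subseteq P$ and $0<\lambda\le r$. If $k$ points of $Y$ cover $X$ within $r$, then we can find in polynomial time $O(kr/\lambda)$ points of $Y$ that cover $X$ within $r+\lambda$.*

*Proof.* Compute a fractional cover $y$ of radius $r$ and weight at most $k$. If $q\in Y$ covers $x\in X$ within $r$, then $x_i\le q_i\le x_i+r$ for some $i$, because $q<x$ is impossible. So for each $x$ there is an $i$ such that the covering points with this property have weight at least $1/4$. Put $x$ in the class $X_{ij}$, where $j=\lfloor x_i/\lambda\rfloor$, and let
$$Y_{ij}=\{q\in Y:\ j\lambda\le q_i<(j+1)\lambda+r\}.$$

In coordinate $i$, every point of $Y_{ij}$ covers every point of $X_{ij}$ within $r+\lambda$. In the other three coordinates, $4y$ restricted to $Y_{ij}$ is a fractional cover of $X_{ij}$ of radius $r$. Round it by Fact 2.2b, and take the union over all nonempty classes. Each $q$ lies in at most $4(r/\lambda+2)$ sets $Y_{ij}$, which gives the size bound. ∎

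*Proof of Theorem 4.2.* Choose $\lambda\in[\theta/6,\theta/3]$ to be the logarithm of a rational. Use GAP to compute a cover $P$ of radius $\lambda$, and delete its dominated points. Replacing each optimal point by a point of $P$ that covers it shows that $\mathrm{OPT}_\epsilon$ points of $P$ cover $P$ within $1+\lambda$. Lemma 4.4 gives $O(\mathrm{OPT}_\epsilon/\theta)$ points that cover $P$ within $1+2\lambda$. They cover all solutions within $1+3\lambda\le1+\theta$. ∎

#### 4.1.2 Five objectives

Four coordinates can express containment of rectangles in the plane, and the fifth will record a level. We stack increasingly hard covering problems, following the hardness proof of Chuzhoy et al. [CG+] for asymmetric $k$-center. The difficulty is to keep the dimension fixed.

Our rectangles are described by a prefix and a suffix of a string, like those in the lower bound of Pach and Tardos [PT] for nets. We show how to make them carry arbitrary hypergraphs of bounded degree and edge size, and how to nest the construction.

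The starting point is a weak form of the hardness of hypergraph vertex cover (compare [DGKR]). We include the standard long code argument in order to have explicit bounds.

**Lemma 4.5.** *For every integer $q\ge2$ there is an integer $\Delta(q)\le2^{2^{q^{O(1)}}}$ with the following property. A formula $\varphi$ of size $n$ can be transformed, in time $\Delta(q)^{O(1)}n^{O(\log q)}$, into a hypergraph $(V,E)$ with $|V|\ge q$ and $E\ne\emptyset$. Its edges are nonempty, its degrees and edge sizes are at most $\Delta(q)$, and:*

*a. If $\varphi$ is satisfiable, some $|V|/q$ vertices meet all edges.*

*b. Otherwise, every set of $s|V|$ vertices contains at least a fraction $(s-1/q)/\Delta(q)$ of the edges.*

*Proof.* We use the PCP theorem with parallel repetition [Raz], in the regular form of [Fei]. For any $\ell$, it gives in time $n^{O(\ell)}$ a biregular bipartite graph on $U\cup U'$, label sets $\Sigma,\Sigma'$, and a map $\pi_{uw}:\Sigma\to\Sigma'$ for each adjacent pair $u\in U$, $w\in U'$. The degrees and label sets have size $2^{O(\ell)}$. A labeling $\sigma$ satisfies the pair if $\pi_{uw}(\sigma(u))=\sigma(w)$. If $\varphi$ is satisfiable, some labeling satisfies all pairs. Otherwise none satisfies more than a fraction $2^{-\Omega(\ell)}$.

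Let $V=U\times[q]^\Sigma$. For $S\subseteq V$, define
$$L_S(u)=\{x\in\Sigma:\ f(x)\ne1\text{ for all }(u,f)\in S\}.$$
A nonempty set $S$ is an edge if some $w$ has neighbors $u,u'$, possibly equal, with
$$S\subseteq\{u,u'\}\times[q]^\Sigma\quad\text{and}\quad\pi_{uw}(L_S(u))\cap\pi_{u'w}(L_S(u'))=\emptyset.$$
For example, $\{u\}\times[q]^\Sigma$ is an edge. With $\ell=O(\log q)$, the stated size bounds hold. If $\sigma$ satisfies all pairs, then $\{(u,f):f(\sigma(u))=1\}$ meets every edge. This proves a.

Suppose now that $S$ has at least $|V|/q$ vertices and contains no edge. Call $u$ *heavy* if $S$ contains at least a fraction $1/(2q)$ of $\{u\}\times[q]^\Sigma$. At least a fraction $1/(2q)$ of $U$ is heavy. For heavy $u$ we have $(1-1/q)^{|L_S(u)|}\ge1/(2q)$, so $|L_S(u)|\le q\ln 2q$. Since $S$ contains no edge, the projected lists of any two heavy neighbors of a vertex $w$ intersect. In particular, these lists are nonempty.

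Label each heavy $u$ randomly from its list. For each $w$ with a heavy neighbor, fix one such neighbor, and independently label $w$ by the projection of a random member of that neighbor's list. In expectation this satisfies a fraction at least $1/(2q^3\ln^2 2q)$ of the pairs. For a suitable $\ell=O(\log q)$, it follows that $\varphi$ is satisfiable.

So if $\varphi$ is unsatisfiable, deleting one vertex from each edge inside a set of size $s|V|$ leaves fewer than $|V|/q$ vertices. The set therefore contains at least $(s-1/q)|V|$ edges. Since $|E|\le\Delta(q)|V|$, part b follows. ∎

**Parameters.** Put $p=2^h+1$, $\gamma_0=1/2$ and $M_0=B_0=1$. For $t=1,\dots,h$, define in order
$$q_t=\max\{2/\gamma_{t-1},\,4\beta hB_{t-1}\},\qquad \Delta_t=\Delta(q_t),\qquad \gamma_t=\frac{\gamma_{t-1}}{4\Delta_t},$$
$$\kappa_t=\frac{p\,\Delta_t^2M_{t-1}}{\gamma_t},\qquad M_t=(3\Delta_tM_{t-1})^{\kappa_t},\qquad B_t=M_t\Delta_1\cdots\Delta_t.$$
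These numbers depend only on $h$ and $\beta$. Let $(V_t,E_t)$ be the hypergraph obtained from $\varphi$ with $q=q_t$.

**Types and blocks.** The *types of level $t$*, for $0\le t\le h$, are the elements of
$$T_t=E_1\times\dots\times E_t\times V_{t+1}\times\dots\times V_h.$$
For $\tau\in T_t$ with $t\ge1$, and $v\in V_t$, let $\tau[v]\in T_{t-1}$ be $\tau$ with its $t$th entry replaced by $v$.

Choose a group $G=\mathbb Z_p^{\,b}$ with $p|T_0|\le|G|\le p^2|T_0|$. Assign to the types $\tau\in T_0$ distinct elements $g_\tau\in G$, all with first component 1.

Let $K=\kappa_1\cdots\kappa_h$ and $\Omega=G^K$. For each $t$, partition $[K]$ into *$t$-blocks* of $\kappa_1\cdots\kappa_t$ consecutive positions. The 0-blocks are single positions. A $t$-block $J$ consists of $(t-1)$-blocks $J_1,\dots,J_{\kappa_t}$, listed from left to right.

**Moves.** For each $\tau\in T_t$ and each $t$-block $J$, we define a set $\mathcal D(\tau,J)\subseteq\Omega$ of *moves*, all zero outside $J$.

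For $t=0$, the only move has $g_\tau$ in the position $J$.

For $t\ge1$, let $e$ be the $t$th entry of $\tau$. A move is a sum with one term for each $j\in[\kappa_t]$, where term $j$ is of one of three kinds:

- *idle*: the vector 0;
- *blank*: $2D_j$, where $D_j\in\mathcal D(\tau[v],J_j)$ for some $v\in e$;
- *active for $v$*, where $v\in e$: a move $D_j\in\mathcal D(\tau[v],J_j)$.

We require at least one active term for every $v\in e$. By induction, $|\mathcal D(\tau,J)|\le M_t$, and every entry of a move of level $t$ has its first component in $\{0,1,2,4,\dots,2^t\}$.

**Rectangles.** An *object of level $t$* is a tuple $(z,D,\tau,J)$, where $z\in\Omega$, $\tau\in T_t$, $J$ is a $t$-block and $D\in\mathcal D(\tau,J)$. We picture it as a walk from $z-D$ to $z$ that changes positions from left to right, and we call $z$ its *end*. Objects of level 0 are *atoms*. There are $N=|\Omega|\,K\,|T_0|$ atoms.

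Number the elements of $G$ as digits. Let $X(z)$ be the integer with base-$|G|$ digits $z_1\cdots z_K$, and let $Y(z)$ be the integer with digits $z_K\cdots z_1$. An object with $J=[l,u]$ receives the rectangle
$$\{X(x):x_i=z_i\text{ for all }i\le u\}\ \times\ \{Y(y):y_i=z_i-D_i\text{ for all }i\ge l\}.$$
Both factors are intervals of integers. We say that one object *contains* another if its rectangle does. Comparing prefixes and suffixes shows that $(z',D',\tau',J')$ contains $(z,D,\tau,J)$ if and only if
$$J'\subseteq J,\qquad D'=D|_{J'},\qquad z'=z-D|_{>J'}.\tag{1}$$
Here $D|_{J'}$ keeps only the entries in $J'$, and $D|_{>J'}$ keeps only those to the right of $J'$.

Consider an object $(z,D,\tau,J)$ of level $t\ge1$, with any expression of $D$ as a sum of the above form. Each term $D_j$ that is active for some $v$ gives a *part*
$$(z-D|_{>J_j},\ D_j,\ \tau[v],\ J_j),$$
which is an object of level $t-1$.

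**Lemma 4.6.** *An object of positive level is contained in each of its parts. Every atom that contains the object contains one of its parts.*

*Proof.* The first statement follows from (1). For the second, let the atom have position $i\in J_j$. By (1), the entry of $D$ at position $i$ has first component 1. In an idle or blank term, all first components lie in $\{0,2,4,\dots,2^h\}$, and none of these is 1 modulo $p$. So term $j$ is active, and (1) shows that the atom contains the corresponding part. ∎

The next lemma is the heart of the reduction. Its point is that blank terms let a walk move without entering any atom.

**Lemma 4.7.** *If $\varphi$ is unsatisfiable, then for every set $S$ of at most $N/2$ atoms, some object of level $h$ is contained in no atom of $S$.*

*Proof.* Call an object *free* if no atom of $S$ contains it. Let $F(\tau,J)\subseteq\Omega$ be the set of ends of free objects with type $\tau$ and block $J$. Let $\mu_t$ be the average density of $F(\tau,J)$ in $\Omega$, over all $\tau\in T_t$ and all $t$-blocks $J$.

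We prove $\mu_t\ge\gamma_t$ by induction, which suffices because $\gamma_h>0$. By (1), no atom contains another, so $\mu_0\ge1/2$. Let $t\ge1$.

*Step 1: many ends serve a whole edge.* For $\tau\in T_t$ with $t$th entry $e$, and a $(t-1)$-block $J'$, put
$$A(\tau,J')=\bigcap_{v\in e}F(\tau[v],J').$$
Fix $z$, $J'$ and all entries of $\tau$ except the $t$th, and apply Lemma 4.5b to the set $\{v\in V_t:z\in F(\tau[v],J')\}$. Averaging over the fixed data shows that the average density of $A(\tau,J')$ is at least
$$\frac{\mu_{t-1}-1/q_t}{\Delta_t}\ \ge\ \frac{\gamma_{t-1}}{2\Delta_t}\ =\ 2\gamma_t.\tag{2}$$

*Step 2: reachable sets seldom grow.* Fix $\tau\in T_t$, with $t$th entry $e=\{v_1,\dots,v_r\}$, and fix a $t$-block $J$. Let $\mathcal D_j=\bigcup_{v\in e}\mathcal D(\tau[v],J_j)$. Then $|\mathcal D_j|\le\Delta_tM_{t-1}$.

A *walk of length $j$* is a sequence $z^0,\dots,z^j$ in $\Omega$ in which each difference $z^i-z^{i-1}$ is one of the following:

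- 0;
- $2D$ with $D\in\mathcal D_i$;
- a *$v$-step* for some $v\in e$, that is, a move $D\in\mathcal D(\tau[v],J_i)$ such that $(z^i,D,\tau[v],J_i)$ is free.

Let $R_j^s$ be the set of last points of walks of length $j$ that include a $v$-step for each $v\in\{v_1,\dots,v_s\}$. Then $R_j^0=\Omega$ and $R_{j-1}^s\subseteq R_j^s$. A walk counted in $R^r_{\kappa_t}$ defines an object of level $t$ whose parts are all free. By Lemma 4.6 that object is free, so
$$R^r_{\kappa_t}\subseteq F(\tau,J).\tag{3}$$

Call a pair $(z,j)\in\Omega\times[\kappa_t]$ *unstable* if $z\in R_j^s\setminus R_{j-1}^s$ for some $s$. Each $z$ is in at most $r\le\Delta_t$ unstable pairs. Call $(z,j)$ *spoiled* if $(z+cD,j)$ is unstable for some $c\in\mathbb Z_p$ and $D\in\mathcal D_j$. The fraction of pairs that are spoiled is at most
$$p\cdot\Delta_tM_{t-1}\cdot\frac{\Delta_t}{\kappa_t}=\gamma_t.\tag{4}$$

*Step 3: unspoiled pairs give free objects.* Suppose that $z\in A(\tau,J_j)$ and that $(z,j)$ is not spoiled. We show by induction on $s$ that $z\in R_{j-1}^s$ for $s=0,\dots,r$. The case $s=0$ is trivial.

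Assume $z\in R_{j-1}^{s-1}$, and choose $D$ such that $(z,D,\tau[v_s],J_j)$ is free. If $z+cD\in R_{j-1}^{s-1}$, then appending the difference $2D$ gives $z+(c+2)D\in R_j^{s-1}$. Since $(z,j)$ is not spoiled, this point already lies in $R_{j-1}^{s-1}$. Starting from $c=0$ and repeating $(p-1)/2$ times, we obtain
$$z-D=z+(p-1)D\in R_{j-1}^{s-1}.$$
Appending the $v_s$-step $D$ gives $z\in R_j^s$. Since $(z,j)$ is not unstable, $z\in R_{j-1}^s$. This completes the inner induction.

By (3), we now have $z\in F(\tau,J)$. By (4), the density of $F(\tau,J)$ is therefore at least the average over $j$ of the density of $A(\tau,J_j)$, minus $\gamma_t$. Averaging over $\tau$ and $J$ and using (2) gives $\mu_t\ge\gamma_t$. ∎

*Proof of Theorem 4.3.* Add a *root* object of level $-1$, whose rectangle is the whole square $[0,|\Omega|-1]^2$. Map an object of level $t$ with rectangle $[x,x']\times[y,y']$ to the point
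$$\big((h+1)x,\ -(h+1)x',\ (h+1)y,\ -(h+1)y',\ -t\big).$$
For $0\le r\le h$, the point of $o'$ covers the point of $o$ within $r$ exactly when $o'$ contains $o$ and $\mathrm{level}(o')\ge\mathrm{level}(o)-r$.

Since $K$ is constant, there are polynomially many points, with polynomially bounded integer coordinates. The actual objective values are the corresponding powers of $1+\epsilon$, which have polynomially many bits. Put $k=\lfloor N/(2\beta)\rfloor$.

Suppose $\varphi$ is satisfiable, and let $C_t\subseteq V_t$ be the set given by Lemma 4.5a. Select the root and, for each $t\in[h]$, all objects of level $t-1$ whose type has its $t$th entry in $C_t$. The root covers itself and all atoms within 1. Every object of level $t\ge1$ has a selected part, because $C_t$ meets its edge, and this part covers it within 1.

The number of selected objects of level $t-1$ is at most
$$\frac{|\Omega|\,K\,M_{t-1}\,|T_{t-1}|}{q_t}\le\frac{NB_{t-1}}{q_t}\le\frac N{4\beta h}.$$
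Since $N\ge q_1\ge4\beta$, the total is at most $1+N/(4\beta)\le N/(2\beta)$, and hence at most $k$.

Suppose $\varphi$ is unsatisfiable, and let $Q$ be any set of at most $\beta k\le N/2$ objects. Each member other than the root is contained in some atom, as we see by repeatedly passing to a part. Choose one such atom for each member. Lemma 4.7 then gives an object of level $h$ that is contained in no member of $Q$ other than the root. The root has level $-1$, so it does not cover this object within $h$ either. ∎

**Corollary 4.8.** *Covering given points in the plane with the fewest of given axis-parallel rectangles is NP-hard to approximate within any constant.*

*Proof.* Take $h=1$. The objects of level 1 have block $[K]$, so their rectangles are single points. If $\varphi$ is satisfiable, at most $N/(4\beta)$ atoms contain them all. Otherwise more than $N/2$ atoms are needed. ∎

*Remark 4.9.* Conjecture 4.10 of [DY] is the variant in which only a designated subset of an explicit point set must be covered. Unless P = NP, it fails already for $d=4$. Take the objects of levels 0 and 1 in Corollary 4.8, and designate those of level 1. Drop the fifth coordinate, and multiply the others by a constant larger than the allowed radius. Covering then coincides with containment.

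### 4.2 The Dual Problem

Here we are given $n$ points explicitly and a number $k$. We seek $k$ of the points that approximate all of them within the smallest possible multiplicative ratio $\rho^*$. Ratio $(\rho^*)^{O(\log^*k)}$ is achievable in every dimension [VY], and a constant exponent is achievable for $d=3$ [DY]. The latter paper asks whether a constant exponent is achievable for every fixed $d$.

**Theorem 4.10.**

*1. For $d=4$, ratio $(\rho^*)^{O(1)}$ is achievable in polynomial time.*

*2. For every fixed $d\ge5$, no constant exponent is achievable unless P = NP. Moreover, for some $c>0$, exponent $c\log^*n$ is not achievable unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$.*

*Proof.* 1. Lemma 4.14 of [DY] obtains a constant exponent from any covering algorithm that loses constant factors in radius and size. Its reduction calls that algorithm only to cover one subset of the input by another. Delete the dominated points, which does not change $\rho^*$, and supply Lemma 4.4 with $\lambda=r$.

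2. Take $\beta=1$ in Theorem 4.3. Its two cases give $\rho^*\le1+\epsilon$ and $\rho^*>(1+\epsilon)^h$, so an algorithm with exponent $h$ distinguishes them. This proves the first assertion.

For the second, let $Z$ be the largest of $p$, $K$ and all $q_t,\Delta_t,1/\gamma_t,B_t$. Passing from one level to the next applies a bounded number of exponentiations to the parameters, so $Z$ is at most a tower of twos of height $O(h)$. For a formula of large size $\nu$, we can therefore take $h=\lfloor c'\log^*\nu\rfloor$, with a small constant $c'>0$, and have $Z\le\log\log\log\nu$.

Then $|T_0|\le\nu^{O(Z^2)}$, and the reduction takes time $\nu^{O(Z^3)}\le\nu^{O(\log\log\nu)}$. The number $n$ of points satisfies $\log^*n\le\log^*\nu+O(1)$, so $h=\Omega(\log^*n)$. ∎

## 5 Conclusion

Assume P $\ne$ NP. For problems with Dual Restricted routines, the approximation threshold for the smallest $\epsilon$-Pareto set is 2 with two objectives [DY], 9 with three, and unbounded with four. If the accuracy may be relaxed, a constant factor is possible exactly when there are at most four objectives.

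The exact threshold for shortest paths with three objectives remains open; we have placed it between 8 and 9. It would also be useful to have a three-objective algorithm whose number of calls depends on $\mathrm{OPT}_\epsilon$ rather than on the size of a grid, as is the case for the bi-objective algorithm of [DY].

## References

[BJV] C. Bazgan, F. Jamain, D. Vanderpooten. Approximate Pareto sets of minimal size for multi-objective optimization problems. *Oper. Res. Lett.* 43, 2015.

[CG+] J. Chuzhoy, S. Guha, E. Halperin, S. Khanna, G. Kortsarz, R. Krauthgamer, J. Naor. Asymmetric $k$-center is $\log^*n$-hard to approximate. *J. ACM* 52, 2005.

[DGKR] I. Dinur, V. Guruswami, S. Khot, O. Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. *SIAM J. Comput.* 34, 2005.

[DY] I. Diakonikolas, M. Yannakakis. Small approximate Pareto sets for bi-objective shortest paths and other problems. arXiv:0805.2646, 2008.

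[EGR] K. Elbassioni, R. Gajjala, S. Ray. Tight approximation thresholds for geometric stabbing. arXiv:2607.28062, 2026.

[ERS] G. Even, D. Rawitz, S. Shahar. Hitting sets when the VC-dimension is small. *Inform. Process. Lett.* 95, 2005.

[Fei] U. Feige. A threshold of $\ln n$ for approximating set cover. *J. ACM* 45, 1998.

[GIK] D. Gaur, T. Ibaraki, R. Krishnamurti. Constant ratio approximation algorithms for the rectangle stabbing problem and the rectilinear partitioning problem. *J. Algorithms* 43, 2002.

[GRSZ] F. Grandoni, R. Ravi, M. Singh, R. Zenklusen. New approaches to multi-objective optimization. *Math. Program.* 146, 2014.

[HB+] A. Herzel, C. Bazgan, S. Ruzika, C. Thielen, D. Vanderpooten. One-exact approximate Pareto sets. *J. Global Optim.* 80, 2021. arXiv:1908.10561.

[HK] M. Horváth, T. Kis. Multi-criteria approximation schemes for the resource constrained shortest path problem. *Optim. Lett.* 12, 2018.

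[KP] V. Koltun, C. H. Papadimitriou. Approximately dominating representatives. *Theoret. Comput. Sci.* 371, 2007.

[MR] N. H. Mustafa, S. Ray. Improved results on geometric hitting set problems. *Discrete Comput. Geom.* 44, 2010.

[PR] E. Pyrga, S. Ray. New existence proofs for $\epsilon$-nets. *Proc. SoCG*, 2008.

[PT] J. Pach, G. Tardos. Tight lower bounds for the size of epsilon-nets. *J. Amer. Math. Soc.* 26, 2013.

[PY] C. H. Papadimitriou, M. Yannakakis. On the approximability of trade-offs and optimal access of web sources. *Proc. FOCS*, 2000.

[Raz] R. Raz. A parallel repetition theorem. *SIAM J. Comput.* 27, 1998.

[Sel] A. L. Selman. P-selective sets, tally languages, and the behavior of polynomial time reducibilities on NP. *Math. Systems Theory* 13, 1979.

[VY] S. Vassilvitskii, M. Yannakakis. Efficiently computing succinct trade-off curves. *Theoret. Comput. Sci.* 348, 2005.
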